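\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\Pof}{\mathrm{P}}
\newcommand{\PN}{\Pof(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\sbgg}{\mathsf{S}_1(\Gamma_{\mathrm{Bor}},\Gamma_{\mathrm{Bor}})}
\newcommand{\scgg}{\mathsf{S}_1(\Gamma_{\mathrm{clp}},\Gamma_{\mathrm{clp}})}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
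\newtheorem{defn}[thm]{Definition}

\title{Tower sets, shrinkable covers and products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{unbounded tower, $\sgg$, QN-space, wQN-space, selection principles, products}
\subjclass[2020]{54D20, 03E17, 03E50, 26A03}

\begin{document}

\begin{abstract}
We characterize the sets of reals whose products with tower sets satisfy $\sgg$.
Szewczak and W\l udecka proved that the Borel version of $\sgg$ is sufficient.
We give, in ZFC, a condition that is both necessary and sufficient.
If $\fh=\fb$, it says that the set satisfies $\sgg$ and that each of its open point-cofinite covers has a subcover with a closed point-cofinite shrinking.

Assuming $\fp=\fc$, we construct a set that satisfies $\sgg$ and lacks this shrinking property.
Then no unbounded tower set is productively $\sgg$, which solves a problem of Szewczak and W\l udecka.
Under the Continuum Hypothesis, a set of reals is productively $\sgg$ if and only if it is countable.
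\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,\dotsc\}$.
We view $\PN$ as the Cantor space, and call a space a \emph{set of reals} if it embeds in $\PN$.
The families of finite and of infinite subsets of $\N$ are denoted by $\Fin$ and $\roth$.
An infinite set is identified with its increasing enumeration.
\emph{Almost all} means all but finitely many.
For $f,g\in\NN$, write $f\le^*g$ if $f(n)\le g(n)$ for almost all $n$; boundedness in $\NN$ refers to this relation.
For the cardinals $\omega_1\le\fp\le\fh\le\fb\le\fd\le\fc$, see~\cite{Blass}.

\begin{defn}[\cite{SW}]
A set $T\sub\roth$ with $|T|\ge\fb$ is a \emph{$\fb$-generalized tower} if for every $a\in\roth$ there are $b\in\roth$ and $S\sub T$ with $|S|<\fb$ such that each member of $T\sm S$ is disjoint from $[a(i),a(i+1))$ for almost all $i\in b$.
We then call $T\cup\Fin$ a \emph{tower set}.
\end{defn}

The basic examples are the \emph{$\fb$-unbounded towers}, that is, the unbounded $\sub^*$-decreasing sequences of length $\fb$ in $\roth$.
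They exist if $\fp=\fb$ or $\fb<\fd$~\cite[Lemma~2.2]{MT}.

A \emph{$\gamma$-cover} of a space is an infinite family of proper subsets such that every point lies in almost all of them.
The space satisfies $\sgg$ if from any sequence of its open $\gamma$-covers one can select one member of each so as to form a $\gamma$-cover.
Using countable Borel covers or clopen covers instead, we get $\sbgg$ and $\scgg$.
A set of reals is \emph{productively} $\mathbf P$ if its product with every set of reals with the property $\mathbf P$ has this property.

Miller, Tsaban and Zdomskyy showed that the product of a $\fb$-unbounded tower set and a set satisfying $\sbgg$ satisfies $\sgg$~\cite[Theorem~7.1]{MTZ}.
Szewczak and W\l udecka extended this to any finite number of tower sets~\cite[Theorem~3.1]{SW}.
Under an additional hypothesis, they also allowed the last factor to be a $\gamma$-set of Gerlits and Nagy~\cite[Theorem~5.1]{SW}.
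Later work of Pawlikowski, Szewczak and Zdomskyy~\cite{PSZ} treats more general scale sets in place of tower sets, with the weaker conclusion $\mathsf{S}_1(\Gamma,\Omega)$.
The natural question is whether the last factor can be an arbitrary set satisfying $\sgg$.
Szewczak and W\l udecka asked whether this is provable for $\fb$-unbounded towers, and whether it follows from the Continuum Hypothesis~\cite[Section~6.3]{SW}.

We determine exactly which last factors are admissible (Theorem~\ref{thm:main}).
The answer involves shrinking open $\gamma$-covers to closed ones.
Assuming $\fp=\fc$, and so under the Continuum Hypothesis or Martin's Axiom, we show that $\sgg$ does not guarantee such shrinkings (Theorem~\ref{thm:example}).
Hence both questions have negative answers.
In fact, under the Continuum Hypothesis no uncountable set of reals at all is productively $\sgg$ (Theorem~\ref{thm:CH}).
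For clopen covers the obstruction disappears (Theorem~\ref{thm:wQN}).
As a by-product, Scheepers's Conjecture, refuted by Peng~\cite{Peng} under the Continuum Hypothesis, fails whenever $\fp=\fc$.

\section{Arrays and shrinkable sets}

Functions $f_i\colon X\to\mathbb R$ converge to $0$ \emph{quasinormally} if there are positive numbers $\epsilon_i\to0$ such that each $x\in X$ satisfies $|f_i(x)|<\epsilon_i$ for almost all $i$.
The space $X$ is a \emph{QN-space} if every sequence of continuous functions converging pointwise to $0$ converges quasinormally.
It is a \emph{wQN-space} if every such sequence has a quasinormally convergent subsequence.
We use the following known results.

\begin{fact}\label{fact}
\mbox{}
\begin{enumerate}
\item A set of reals is a QN-space if and only if it satisfies $\sbgg$, and if and only if all its Borel images in $\NN$ are bounded \textup{(\cite[Theorem~2]{TZ}, \cite[Theorem~1]{ST})}.
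\item A set of reals is a wQN-space if and only if it satisfies $\scgg$ \textup{(\cite{BH}, \cite{Sakai})}.
\item The property $\sgg$ passes to closed subsets and continuous images~\cite{JMSS}.
\item Every $\fb$-generalized tower is unbounded, and a finite union of $\fb$-generalized towers is a $\fb$-generalized tower~\cite[Lemmas~2.1 and~2.3]{SW}.
\end{enumerate}
\end{fact}

By (1), among sets of reals, the class of QN-spaces is closed under subsets and under unions of fewer than $\fb$ sets, and it does not contain the Cantor space.
By (1) and (4), no tower set is a QN-space.

It is convenient to work with sequences rather than covers.
A sequence of sets is a \emph{$\gamma$-sequence on $Z$} if each point of $Z$ belongs to almost all its terms.
An \emph{open array} on $Z$ is a family $(U^k_n)_{k,n\in\N}$ of open subsets of $Z$ such that $U^{k+1}_n\sub U^k_n$ for all $k,n$, and each \emph{row} $(U^k_n)_{n\in\N}$ is a $\gamma$-sequence on $Z$.
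\emph{Clopen arrays} are defined in the same way.
Given an array on $Z$, a set $A\in\roth$ is \emph{good for} a set $Z'\sub Z$ if there is a function $\varphi\in\NN$ tending to infinity such that $(U^{\varphi(n)}_n)_{n\in A}$ is a $\gamma$-sequence on $Z'$.

The next two lemmas restate standard facts in this language; compare~\cite{SakaiUSC} and~\cite[Theorem~5]{Sch}.

\begin{lem}\label{lem:array}
For a set of reals $Z$, the following assertions are equivalent:
\begin{enumerate}
\item $Z$ satisfies $\sgg$.
\item For each open array on $Z$, every infinite set has a subset that is good for $Z$.
\item For each open array on $Z$, some set is good for $Z$.
\item For each open array $(U^k_n)$ on $Z$, there are $n_0<n_1<\dotsb$ such that $(U^k_{n_k})_{k\in\N}$ is a $\gamma$-sequence on $Z$.
\end{enumerate}
The same holds for wQN-spaces and clopen arrays.
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2)
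Fix $B\in\roth$ and let $\mathcal U_k:=\{U^k_n:n\in B,\ n\ge k\}$.
If $Z\in\mathcal U_k$ for infinitely many $k$, select $Z$ from these families.
Otherwise almost all $\mathcal U_k$ are $\gamma$-covers, since a proper subset of $Z$ occurs only finitely often in a row.
Then apply $\sgg$ and keep infinitely many indices $k$ for which the selected sets are distinct.
In both cases we get an infinite set $K$ and numbers $n_k\in B$ with $n_k\ge k$ such that $(U^k_{n_k})_{k\in K}$ is a $\gamma$-sequence.
Thin out $K$ so that the numbers $n_k$ increase.
The set $\{n_k:k\in K\}$ is good, with $\varphi(n_k):=k$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4)
In a good set, choose increasing numbers $n_k$ with $\varphi(n_k)\ge k$.

(4)$\Rightarrow$(1)
Choose distinct members $V^k_0,V^k_1,\dotsc$ of the $k$-th cover and apply (4) to the sets $U^k_n:=\bigcap_{i\le k}V^i_n$.
Then $(V^k_{n_k})_k$ is a $\gamma$-sequence of proper subsets, so its range is a $\gamma$-cover.

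For clopen arrays, use Fact~\ref{fact}(2) and the same proof.
\end{proof}

\begin{lem}\label{lem:union}
Fix an open array on a set of reals $Z$, and a set $A$ good for $Z'\sub Z$.
If $Z\sm Z'$ is covered by fewer than $\fh$ subsets of $Z$ satisfying $\sgg$, then some set is good for $Z$.
In particular, $\sgg$ is preserved by unions of fewer than $\fh$ sets.
The same holds for wQN-spaces and clopen arrays.
\end{lem}

\begin{proof}
For each of the covering sets, the sets good for it form an open dense subfamily of $(\roth,\sub^*)$, by Lemma~\ref{lem:array}(2).
Thus some infinite $A'\sub A$ is good for each of them and for $Z'$.
There are fewer than $\fb$ witnessing functions, so some function $\varphi$ tending to infinity is eventually below each of them.
It witnesses that $A'$ is good for $Z$.
For the second assertion, take $Z'=\emptyset$.
\end{proof}

\begin{defn}
A set of reals $Y$ is \emph{shrinkable} if for each $\gamma$-sequence $(W_n)_{n\in\N}$ of open subsets of $Y$ there are a set $A\in\roth$ and closed sets $C_n\sub W_n$ such that $(C_n)_{n\in A}$ is a $\gamma$-sequence on $Y$.
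\end{defn}

This notion is not new.
Shrinkings of $\gamma$-covers appear in the work of Bukovsk\'y, Hale\v s and Sakai on Scheepers's Conjecture~\cite{Hales,BH,Sakai}, and the definition is a covering form of the subsequence version of the property (USC) of Ohta and Sakai~\cite{OS}.

Every QN-space $Y$ is shrinkable.
Indeed, write $W_n$ as an increasing union of clopen sets $C_{n,j}$.
Assign to $y\in Y$ the function whose value at $n$ is the least $j$ with $y\in C_{n,j}$, or $0$ if $y\notin W_n$.
This map is Borel, and if $g$ bounds its image, then $(C_{n,g(n)})_n$ is a $\gamma$-sequence.

The following lemma is a form of the Hurewicz property.
It applies in particular to sets satisfying $\sgg$.

\begin{lem}\label{lem:hur}
Let $Y$ be a wQN set of reals and $(C_k)_{k\in K}$ a $\gamma$-sequence of closed subsets of $Y$.
Suppose that $C_k\sub\bigcup_jW_{k,j}$, where the sets $W_{k,j}$ are open and increase with $j$.
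Then there are numbers $j_k$ such that $(W_{k,j_k})_{k\in K}$ is a $\gamma$-sequence on $Y$.
\end{lem}

\begin{proof}
We may assume that $K=\N$.
Enumerate a countable clopen base of $Y$.
Let $D_{k,j}$ be the union of those among the first $j$ basic sets that are contained in $W_{k,j}\cup(Y\sm C_k)$.
For each $k$, these sets form an increasing cover of $Y$.
Lemma~\ref{lem:array}(4), applied to the clopen array $(\bigcap_{i\le k}D_{i,j})_{k,j}$, gives a $\gamma$-sequence $(D_{k,j_k})_k$.
Finally, $D_{k,j_k}\cap C_k\sub W_{k,j_k}$.
\end{proof}

\section{Products with tower sets}

\begin{thm}\label{thm:main}
Assume that there is a $\fb$-generalized tower.
For a set of reals $Y$, the following assertions are equivalent:
\begin{enumerate}
\item The product of $Y$ and any finitely many tower sets satisfies $\sgg$.
\item For each set of reals $S$ with $|S|<\fb$, the product $S\x Y$ is shrinkable and satisfies $\sgg$.
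\end{enumerate}
If $\fh=\fb$, in particular if $\fb=\omega_1$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item $Y$ is shrinkable and satisfies $\sgg$.
\item $X\x Y$ satisfies $\sgg$ for some set of reals $X$ that is not a QN-space.
\end{enumerate}
\end{thm}

If $Y$ satisfies $\sbgg$ and $|S|<\fb$, then $S\x Y$ is a QN-space, so (2) holds.
Thus Theorem~\ref{thm:main} contains~\cite[Theorem~3.1]{SW}.

The proof rests on two lemmas.
The first uses omitted intervals as in~\cite[Lemma~1.2]{GM}, \cite[Theorem~7.1]{MTZ} and~\cite[Lemma~3.2]{SW}.
We make the selection before measuring the intervals, which removes the need for Borel functions.

\begin{lem}\label{lem:key}
Let $T$ be a $\fb$-generalized tower, $Y$ a set of reals, $m\ge1$, and $\Fin^m\x Y\sub Z\sub\PN^m\x Y$.
Let $(U^k_n)$ be an open array on $Z$, and assume one of the following:
\begin{enumerate}
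\item[(a)] $Y$ is shrinkable and satisfies $\sgg$;
\item[(b)] $Y$ is a wQN-space and the array is clopen.
\end{enumerate}
Then there is $S\sub T$ with $|S|<\fb$ such that some set is good for
\[
Z':=Z\cap\bigl(((T\sm S)\cup\Fin)^m\x Y\bigr).
\]
\end{lem}

\begin{proof}
The sets
\[
W^k_n:=\{y\in Y:\Pof([0,k))^m\x\{y\}\sub U^k_n\}
\]
form an open array on $Y$, which is clopen in case (b).
By Lemma~\ref{lem:array}, there are $n_0<n_1<\dotsb$ such that $(W^k_{n_k})_k$ is a $\gamma$-sequence on $Y$.
There are an infinite set $K$ and closed sets $C_k\sub W^k_{n_k}$ such that $(C_k)_{k\in K}$ is a $\gamma$-sequence on $Y$.
In case (a) this is shrinkability, and in case (b) we take $C_k:=W^k_{n_k}$.

Let $O_k$ be an open subset of $\PN^m\x Y$ with $O_k\cap Z=U^k_{n_k}$.
For $j>k$, put
\[
E_{k,j}:=\{x\in\PN:x\cap[k,j)=\emptyset\},\qquad
W_{k,j}:=\{y\in Y:E_{k,j}^m\x\{y\}\sub O_k\}.
\]
The sets $E_{k,j}$ are compact and decrease to $\Pof([0,k))$ as $j$ grows.
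Hence the sets $W_{k,j}$ are open and increase to $W^k_{n_k}$.
By Lemma~\ref{lem:hur}, there are $j_k>k$ such that $(W_{k,j_k})_{k\in K}$ is a $\gamma$-sequence on $Y$.

Choose an infinite set $a\sub K$ with $j_{a(i)}\le a(i+1)$ for all $i$.
Let $b$ and $S$ be given for $a$ by the definition of a $\fb$-generalized tower.
Fix $(x,y)\in Z'$.
For almost all $i\in b$, writing $k=a(i)$, we have $x\in E_{k,j_k}^m$ and $y\in W_{k,j_k}$, and so $(x,y)\in O_k\cap Z=U^k_{n_k}$.
Thus $\{n_{a(i)}:i\in b\}$ is good for $Z'$.
\end{proof}

The second lemma shows that shrinkability cannot be avoided.

\begin{lem}\label{lem:nec}
Let $X$ and $Y$ be sets of reals such that $X\x Y$ satisfies $\sgg$.
If $X$ is not a QN-space, then $Y$ is shrinkable.
\end{lem}

\begin{proof}
Let $f_0,f_1,\dotsc$ be continuous functions on $X$ that converge to $0$ pointwise but not quasinormally.
Let $(W_n)_n$ be a $\gamma$-sequence of open subsets of $Y$, and write $W_n$ as an increasing union of clopen sets $C_{n,j}$.
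Define
\[
U^k_n:=\bigcup_{j\ge n}\{x\in X:|f_i(x)|<2^{-k}\text{ whenever }n\le i\le j\}\x C_{n,j}.
\]
These sets are open and decrease with $k$.
Given $k$ and $(x,y)$, for all large $n$ we have $y\in W_n$ and $|f_i(x)|<2^{-k}$ for all $i\ge n$, and so $(x,y)\in U^k_n$.
Thus we have an open array on $X\x Y$.
Take $n_0<n_1<\dotsb$ as in Lemma~\ref{lem:array}(4).

The numbers $\epsilon_i:=2^{-k}$, for $i\in[n_k,n_{k+1})$, do not witness quasinormal convergence.
Hence there are a point $x\in X$, an infinite set $K$ and numbers $i_k\ge n_k$ with $|f_{i_k}(x)|\ge2^{-k}$ for $k\in K$.
Fix $y\in Y$.
For almost all $k\in K$ we have $(x,y)\in U^k_{n_k}$, and any $j$ witnessing this is smaller than $i_k$.
Then $y\in C_{n_k,i_k}$.
So $(C_{n_k,i_k})_{k\in K}$ is a $\gamma$-sequence on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(2)$\Rightarrow$(1)
We use induction on the number $m$ of tower sets, for all sets $Y$ satisfying (2) at once.
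The case $m=0$ is clear.
Let $T_1,\dotsc,T_m$ be $\fb$-generalized towers, and fix an open array on $Z:=\prod_{i=1}^m(T_i\cup\Fin)\x Y$.
Apply Lemma~\ref{lem:key}(a) to $T:=T_1\cup\dotsb\cup T_m$ to obtain $S$ and $Z'$.
The set $Z\sm Z'$ is the union of $m$ sets, the $i$-th of which is homeomorphic to
\[
\prod_{j\ne i}(T_j\cup\Fin)\x\bigl((S\cap T_i)\x Y\bigr).
\]
Since $(S\cap T_i)\x Y$ again satisfies (2), these sets satisfy $\sgg$ by the inductive hypothesis.
By Lemmas~\ref{lem:union} and~\ref{lem:array}, so does $Z$.

(1)$\Rightarrow$(2)
Let $T$ be a $\fb$-generalized tower, and let $C$ be the set of all subsets of $\N$ that contain every even number.
Then $C$ is a copy of the Cantor space, so we may assume that $S\sub C$.
No member of $C$ omits an interval $[2i,2i+2)$, and hence $|T\cap C|<\fb$.
It follows that $T':=(T\sm C)\cup S$ is a $\fb$-generalized tower.
The set $S=(T'\cup\Fin)\cap C$ is closed in $T'\cup\Fin$, so (1) implies that $(T\cup\Fin)\x S\x Y$ satisfies $\sgg$.
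Its projection $S\x Y$ satisfies $\sgg$ too, and is shrinkable by Lemma~\ref{lem:nec}.

(1)$\Rightarrow$(4) holds because tower sets are not QN-spaces.

(4)$\Rightarrow$(3) follows by projecting onto $Y$ and applying Lemma~\ref{lem:nec}.

(3)$\Rightarrow$(2)
Assume that $\fh=\fb$ and $|S|<\fb$.
By Lemma~\ref{lem:union}, the product $S\x Y$ satisfies $\sgg$.
Let $(W_n)_n$ be a $\gamma$-sequence of open subsets of $S\x Y$, and write $W_n$ as an increasing union of clopen sets $C_{n,j}$.
For $s\in S$, let $\mathcal D_s$ consist of the sets $A\in\roth$ for which there is $g_s\in\NN$ such that $(C_{n,g_s(n)})_{n\in A}$ is a $\gamma$-sequence on $\{s\}\x Y$.
This family is open, and it is dense by the shrinkability of $Y$ and Lemma~\ref{lem:hur}.
Take $A\in\bigcap_{s\in S}\mathcal D_s$ and a bound $g$ for the corresponding functions $g_s$.
Then $(C_{n,g(n)})_{n\in A}$ is a $\gamma$-sequence on $S\x Y$.
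\end{proof}

\begin{cor}
Let $Y$ be a set of reals whose square satisfies $\sgg$.
Then $Y$ is shrinkable.
If moreover $\fh=\fb$, then the product of $Y$ and finitely many tower sets satisfies $\sgg$.
\end{cor}

\begin{proof}
Either $Y$ is a QN-space, or Lemma~\ref{lem:nec} applies with $X=Y$.
The second assertion follows from Theorem~\ref{thm:main}.
\end{proof}

For clopen covers, no shrinking is needed.

\begin{thm}\label{thm:wQN}
Let $Y$ be a set of reals such that $S\x Y$ is a wQN-space for each set of reals $S$ with $|S|<\fb$.
Then the product of $Y$ and finitely many tower sets is a wQN-space.
In particular, if $\fh=\fb$, then every tower set is productively wQN.
\end{thm}

\begin{proof}
Repeat the proof of (2)$\Rightarrow$(1) above with clopen arrays and Lemma~\ref{lem:key}(b).
If $\fh=\fb$, every wQN set of reals satisfies the hypothesis, by Lemma~\ref{lem:union}.
\end{proof}

\section{A set satisfying $\sgg$ that is not shrinkable}

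Throughout this section we assume that $\fp=\fc$.
Then $\fc$ is regular, $\fh=\fb=\fc$, and $\fb$-unbounded towers exist.

\begin{thm}\label{thm:example}
Assume that $\fp=\fc$.
There is a set of reals $Y$ that satisfies $\sgg$ and is not shrinkable.
Consequently, $X\x Y$ fails $\sgg$ for every set of reals $X$ that is not a QN-space, and in particular for every tower set $X$.
\end{thm}

As in the classical constructions of $\gamma$-sets~\cite{GM}, we deal with the covers one at a time, and each selection restricts the points that may be added later.
We record these restrictions in an increasing chain of topologies on $\Fin$.

Let $F_n$ be the finite family of all $t\in\Fin$ with $\max t=n$.
The set $Y$ will contain $\Fin$, and the sets $Y\sm F_n$ will witness that it is not shrinkable.
A bar always denotes closure in the Cantor space $\PN$.

\begin{defn}
A topology $\rho$ on $\Fin$ is \emph{rich} if it contains the topology inherited from $\PN$, it has a base of cardinality less than $\fc$, and each nonempty $V\in\rho$ meets almost all sets $F_n$.

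A sequence $(U_n)_n$ of open subsets of $\PN$ is \emph{$\rho$-large} if each nonempty $V\in\rho$ contains a nonempty $V'\in\rho$ such that $U_n\cap V'$ is $\rho$-dense in $V'$ for almost all $n$.
\end{defn}

The topology inherited from $\PN$ is rich, since $t\cup\{n\}\to t$ for each $t\in\Fin$.
The union of a chain of fewer than $\fc$ rich topologies is a base of a rich topology.
In a rich topology, all nonempty open sets are infinite.

\begin{lem}\label{lem:point}
Let $\rho$ be a rich topology and $\mathcal S$ a family of fewer than $\fc$ many $\rho$-large sequences.
Let $V_0\in\rho$ be nonempty, and let $E_0,E_1,\dotsc\sub\PN$.
Suppose that, for each nonempty $\rho$-open $V\sub V_0$, there are infinitely many $n$ such that $\overline{V'}\sub E_n$ for some nonempty $\rho$-open $V'\sub V$.
Then some point $y\in\PN$ belongs to infinitely many sets $E_n$ and to almost all terms of each sequence in $\mathcal S$.
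\end{lem}

\begin{proof}
Order the nonempty $\rho$-open subsets of $V_0$ by inclusion.
This poset is $\sigma$-centered, since $V_0$ is countable.
The following subsets of it are dense:
\begin{enumerate}
\item for each $l$, the set of all $V$ such that $\overline V\sub E_n$ for some $n\ge l$;
\item for each $(U_n)_n\in\mathcal S$, the set of all $V$ such that $U_n\cap V$ is $\rho$-dense in $V$ for almost all $n$;
\item for each term $U$ of a sequence in $\mathcal S$, the set of all $V$ such that $\overline V\sub U$ or $V\cap U=\emptyset$.
\end{enumerate}
For (3), if $V$ meets $U$, intersect $V$ with a clopen subset of $\PN$ that is contained in $U$ and meets $V$.

By Bell's theorem~\cite{Bell}, any fewer than $\fp$ dense subsets of a $\sigma$-centered poset are met by a single filter.
Let $H$ be a filter meeting the sets above.
By compactness, there is a point $y\in\bigcap_{V\in H}\overline V$.
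By (1), it lies in infinitely many $E_n$.
Fix $(U_n)_n\in\mathcal S$ and take $V\in H$ as in (2).
For almost all $n$, every member of $H$ meets $U_n$, because its intersection with $V$ is nonempty and $\rho$-open.
For such $n$, we have $y\in U_n$ by (3).
\end{proof}

The next lemma is the main step.
It makes a selection and protects it against all later refinements of the topology.

\begin{lem}\label{lem:refine}
Let $\rho$ be a rich topology, and let $\Fin\sub Z\sub\PN$ with $|Z|<\fc$.
For each $k$, let $(U^k_m)_m$ be a $\rho$-large $\gamma$-sequence on $Z$.
Then there are $m_0<m_1<\dotsb$ and a rich topology $\rho'\supseteq\rho$ such that $(U^k_{m_k})_k$ is a $\gamma$-sequence on $Z$ and is $\rho''$-large for every rich topology $\rho''\supseteq\rho'$.
\end{lem}

\begin{proof}
Let $G^k_m$ be the $\rho$-interior of the $\rho$-closure of $U^k_m\cap\Fin$.
Then $U^k_m\cap\Fin$ is a $\rho$-open, $\rho$-dense subset of $G^k_m$.
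For each $k$ and each nonempty $V\in\rho$, there is a number $r(k,V)$ such that
\begin{equation}\label{eq:r}
V\cap G^k_m\cap F_n\ne\emptyset\quad\text{for all }m,n\ge r(k,V).
\end{equation}
Indeed, by largeness some nonempty $\rho$-open $V'\sub V$ is contained in $G^k_m$ for almost all $m$, and by richness $V'$ meets almost all $F_n$.
Put $r(k,\emptyset):=0$.

\emph{The selection.}
Let $\mathcal B$ be a base of $\rho$ with $|\mathcal B|<\fc$.
For $V\in\mathcal B$ and $p\in\N$, let $g_V(p)$ be the largest of the finitely many numbers
\[
r\Bigl(k,\ V\cap\bigcap_{j\le i<k}U^i_{p_i}\Bigr),\qquad\text{where }j\le k\le p\text{ and }p_j,\dotsc,p_{k-1}\le p.
\]
For $z\in Z$, choose $h_z(k)$ such that $z\in U^k_m$ for all $m\ge h_z(k)$.
Since $\fb=\fc$, there are a bound $g$ for the functions $g_V$ and a bound $h$ for the functions $h_z$.
We may assume that $g(p)>p$ for all $p$.

Put $m_{-1}:=0$.
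Recursively, let $l_k:=g(m_{k-1})$ and choose $m_k\ge\max\{l_k,h(k)\}$ such that
\begin{equation}\label{eq:finite}
\Pof([0,l_k))\sub U^k_{m_k}.
\end{equation}
This is possible because $\Fin\sub Z$.
We have $k\le m_{k-1}<l_k\le m_k$ for all $k$.
Write $U_k:=U^k_{m_k}$ and $G_k:=G^k_{m_k}$.
By the choice of $h$, the sequence $(U_k)_k$ is a $\gamma$-sequence on $Z$.
By the choice of $g$, for all $V\in\mathcal B$ and $j\in\N$,
\begin{equation}\label{eq:bound}
r\Bigl(k,\ V\cap\bigcap_{j\le i<k}U_i\Bigr)\le l_k\quad\text{for almost all }k\ge j.
\end{equation}

\emph{The new topology.}
For $j\in\N$, define
\[
N_j:=\Fin\cap\bigcap_{i\ge j}\Bigl(U_i\cup\bigl(G_i\cap\Pof([0,l_{i+1}))\bigr)\Bigr).
\]
For $i\ge j$, we have $N_j\sub G_i$, and the set $N_j\sm U_i$ is finite.
The sets $N_j$ increase with $j$, and they cover $\Fin$ by~\eqref{eq:finite}.
Hence the sets $V\cap N_j$, for $V\in\mathcal B$ and $j\in\N$, form a base of a topology $\rho'\supseteq\rho$.
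This base has cardinality less than $\fc$.

To see that $\rho'$ is rich, suppose that $V\in\mathcal B$ and $V\cap N_j\ne\emptyset$.
For $k\ge j$, the $\rho$-open set $V\cap\bigcap_{j\le i<k}G_i$ is nonempty, and each of the sets $U_j,\dotsc,U_{k-1}$ has a $\rho$-open, $\rho$-dense trace on it.
Therefore
\[
V_k:=V\cap\bigcap_{j\le i<k}U_i\ne\emptyset.
\]
Let $k$ be so large that~\eqref{eq:bound} holds, and let $n\in[l_k,l_{k+1})$.
Then $m_k,n\ge l_k\ge r(k,V_k)$, and~\eqref{eq:r} gives a point $t\in V_k\cap G_k\cap F_n$.
For $j\le i<k$ we have $t\in U_i$.
We also have $t\in G_k\cap\Pof([0,l_{k+1}))$.
For $i>k$ we have $t\sub[0,l_i)$, and so $t\in U_i$ by~\eqref{eq:finite}.
Thus $t\in V\cap N_j\cap F_n$.
This shows that $V\cap N_j$ meets almost all $F_n$.

Finally, let $\rho''\supseteq\rho'$ be rich and let $V\in\rho''$ be nonempty.
Choose $j$ with $V':=V\cap N_j\ne\emptyset$.
For each $i\ge j$ the set $V'\sm U_i$ is finite, while all nonempty $\rho''$-open sets are infinite.
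So $U_i\cap V'$ is $\rho''$-dense in $V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Enumerate, in type $\fc$, all tasks of the following two kinds:
\begin{enumerate}
\item[(I)] a set $A\in\roth$ together with open sets $O_n\sub\PN$ such that $F_n\sub O_n$ for $n\in A$;
\item[(II)] a family $(U^k_n)_{k,n\in\N}$ of open subsets of $\PN$.
\end{enumerate}
For $\alpha<\fc$, we define a rich topology $\rho_\alpha$, a set $Y_\alpha\supseteq\Fin$ and a family $\mathcal S_\alpha$ of sequences of open subsets of $\PN$, all increasing with $\alpha$, such that $|Y_\alpha|,|\mathcal S_\alpha|<\fc$ and
\begin{itemize}
\item[$(*)$] each member of $\mathcal S_\alpha$ is a $\gamma$-sequence on $Y_\alpha$, and is $\rho$-large for every rich topology $\rho\supseteq\rho_\alpha$.
\end{itemize}
Start with the inherited topology, $Y_0:=\Fin$ and $\mathcal S_0:=\emptyset$.
At limit steps take unions, and the topology generated by the union.
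At step $\alpha+1$ we consider the $\alpha$-th task; objects that are not mentioned stay unchanged.

Suppose that the task is of kind (I).
Let $E_n:=O_n$ for $n\in A$, and $E_n:=\emptyset$ otherwise.
A nonempty $V\in\rho_\alpha$ meets $F_n$ for almost all $n\in A$.
For such $n$, it meets a clopen subset of $\PN$ contained in $O_n$.
So Lemma~\ref{lem:point} applies to $\rho_\alpha$ and $\mathcal S_\alpha$ with $V_0=\Fin$.
Add the resulting point to $Y_\alpha$.
It lies in $O_n$ for infinitely many $n\in A$.

Suppose that the task is of kind (II) and some row $(U^k_n)_n$ is not $\rho_\alpha$-large.
Then there is a nonempty $V_0\in\rho_\alpha$ such that each nonempty $\rho_\alpha$-open $V\sub V_0$ has, for infinitely many $n$, a nonempty $\rho_\alpha$-open subset disjoint from $U^k_n$.
So Lemma~\ref{lem:point} applies with $E_n:=\PN\sm U^k_n$.
Add the resulting point to $Y_\alpha$.
This row is not a $\gamma$-sequence on $Y_{\alpha+1}$.

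Suppose that the task is of kind (II) and all rows are $\rho_\alpha$-large $\gamma$-sequences on $Y_\alpha$.
Apply Lemma~\ref{lem:refine} with $Z=Y_\alpha$, let $\rho_{\alpha+1}:=\rho'$, and add $(U^k_{m_k})_k$ to $\mathcal S_\alpha$.
In the remaining case do nothing.
Every step preserves $(*)$.

Let $Y:=\bigcup_{\alpha<\fc}Y_\alpha$.
By $(*)$, each member of each $\mathcal S_\alpha$ is a $\gamma$-sequence on $Y$.
An open array on $Y$ is the trace of a task of kind (II), say the $\alpha$-th one.
All its rows are $\gamma$-sequences on $Y_{\alpha+1}$, so they are all $\rho_\alpha$-large, and a selection from them was put into $\mathcal S_{\alpha+1}$.
By Lemma~\ref{lem:array}, the set $Y$ satisfies $\sgg$.

The sets $F_n$ are finite and pairwise disjoint, so $(Y\sm F_n)_n$ is a $\gamma$-sequence of open subsets of $Y$.
Let $A\in\roth$, and for $n\in A$ let $C_n\sub Y\sm F_n$ be closed in $Y$.
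Since $F_n\sub Y$, the open set $O_n:=\PN\sm\overline{C_n}$ contains $F_n$.
This is a task of kind (I), so some point of $Y$ lies outside $C_n$ for infinitely many $n\in A$.
Thus $Y$ is not shrinkable.
The last assertion of the theorem follows from Lemma~\ref{lem:nec}.
\end{proof}

\begin{cor}\label{cor:answer}
Assume the Continuum Hypothesis or Martin's Axiom.
Then $\fb$-unbounded tower sets exist, and none of them is productively $\sgg$.
\end{cor}

\section{Productivity of $\sgg$}

By Theorem~\ref{thm:example}, if $\fp=\fc$, then every productively $\sgg$ set of reals is a QN-space.
Under the Continuum Hypothesis, uncountable QN-spaces can be excluded too.

\begin{thm}\label{thm:CH}
Assume the Continuum Hypothesis.
A set of reals is productively $\sgg$ if and only if it is countable.
\end{thm}

This contrasts with the Gerlits--Nagy property $\gamma$, for which every $\omega_1$-unbounded tower set is productive~\cite[Theorem~2.8]{MTZ}.
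The remaining case combines a Luzin-type construction with Lemma~\ref{lem:key}.

\begin{lem}\label{lem:QN}
Assume the Continuum Hypothesis.
For each uncountable QN-space $X\sub\PN$, there is a set of reals $Y$ satisfying $\sgg$ such that $X\x Y$ does not satisfy $\sgg$.
\end{lem}

\begin{proof}
Call a Borel subset of $\PN$ \emph{small} if its intersection with $X$ is countable.
List the small Borel sets as $M_\alpha$ and the other Borel sets as $B_\alpha$, for $\alpha<\omega_1$.
The Borel set $B_\alpha\sm\bigcup_{\beta\le\alpha}M_\beta$ is uncountable, so it contains a copy of the Cantor space.
Hence it has a point $d_\alpha\notin X$.
Let $D:=\{d_\alpha:\alpha<\omega_1\}$.
Then $D\cap X=\emptyset$, every Borel set disjoint from $D$ is small, and every small set has countable intersection with $D$.

The set $X\cup D$ is a QN-space.
Indeed, let $f\colon\PN\to\NN$ be Borel and let $g$ bound $f[X]$.
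The set $\{z:f(z)\not\le^*g\}$ is small, so $g$ bounds all but countably many members of $f[X\cup D]$.

Fix a $\fb$-generalized tower $T$ and a bijection $t\mapsto x_t$ from $T$ onto $X$.
Define
\[
Y:=(\Fin\x D)\cup\{(t,x_t):t\in T\}.
\]
Take an open array on $Y$ and extend its members to open sets $U^k_n\sub\PN^2$, still decreasing in $k$.
Let $B$ be the set of all $z\in\PN$ such that every row is a $\gamma$-sequence on $\Fin\x\{z\}$.
This set is Borel and contains $D$, so $X\sm B$ is countable.
The set $R:=(X\cup D)\cap B$ is a QN-space, so it is shrinkable and satisfies $\sgg$.
The sets $U^k_n$ induce an open array on
\[
Z:=(\Fin\x R)\cup\{(t,x_t):t\in T,\ x_t\in B\}\sub\PN\x R.
\]
By Lemma~\ref{lem:key}(a), there is a countable set $S\sub T$ such that some set is good for $Z\cap(((T\sm S)\cup\Fin)\x R)$.
This intersection contains all but countably many points of $Y$.
By Lemmas~\ref{lem:union} and~\ref{lem:array}, the set $Y$ satisfies $\sgg$.

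Since $D\cap X=\emptyset$, the closed set $\{(x,(t,z))\in X\x Y:x=z\}$ is equal to $\{(x_t,(t,x_t)):t\in T\}$, which maps continuously onto $T$.
The set $T$ does not satisfy $\sgg$, because a selection from the array of the sets $\{t\in T:t(k)\le n\}$ would bound it.
By Fact~\ref{fact}(3), the product $X\x Y$ does not satisfy $\sgg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
Countable sets are productively $\sgg$ by Lemma~\ref{lem:union}.
For an uncountable set, apply Lemma~\ref{lem:QN} if it is a QN-space, and Theorem~\ref{thm:example} if it is not.
\end{proof}

\section{Remarks and open problems}

\subsection{Scheepers's Conjecture}

Scheepers conjectured that every wQN set of reals satisfies $\sgg$.
Peng~\cite{Peng} constructed a counterexample under the Continuum Hypothesis.
Our results give one under Martin's Axiom as well, and it is a product of two sets satisfying $\sgg$.

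\begin{cor}
Assume that $\fp=\fc$.
There are sets of reals $X$ and $Y$ satisfying $\sgg$ such that $X\x Y$ is a wQN-space and does not satisfy $\sgg$.
\end{cor}

\begin{proof}
Let $X$ be a tower set, take $Y$ from Theorem~\ref{thm:example}, and apply Theorem~\ref{thm:wQN}.
\end{proof}

\subsection{The role of the hypothesis}

Theorem~\ref{thm:example} is not provable in ZFC.
In the Laver model, every set of reals satisfying $\sgg$ has cardinality less than $\fb$~\cite[Theorem~3.6]{MT}, so it is a QN-space and is shrinkable.
Thus, whether $\sgg$ implies shrinkability is independent of ZFC.

\subsection{Questions}

There are no tower sets in the Laver model, so our results do not decide the following problem.
By Theorem~\ref{thm:main}, if $\fb=\omega_1$, then a tower set is productively $\sgg$ exactly when all sets of reals satisfying $\sgg$ are shrinkable.

\begin{prob}
Is it consistent that some tower set is productively $\sgg$?
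\end{prob}

We also do not know whether the hypothesis $\fh=\fb$ is needed in the second part of Theorem~\ref{thm:main}.

\begin{prob}
Let $Y$ be a shrinkable set satisfying $\sgg$, and let $S$ be a set of reals with $|S|<\fb$.
Must $S\x Y$ be shrinkable and satisfy $\sgg$?
\end{prob}

\end{document}
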